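\documentclass[prd,aps,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Removing Fake $CPT$ Violation from Neutrino Disappearance\\
at a Single Baseline with an Unknown Density Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the matter-induced asymmetries between neutrino and antineutrino
survival probabilities, taken at $n$ energies and one baseline, have a linear
combination that is of order $E^{-(2n+1)}$. Its weights depend only on the
energy ratios. The combination obeys an explicit bound for any number of
flavors, any mixing angles and phases, and any density profile. In a stated
energy range the bound is sharp for every profile of column phase at most
$\pi/2$. Genuine $CPT$ violation survives in the same combination, at order
$E^{-2}$ if it lies in the mass matrix and at order $E^{-1}$ if it is a
flavor-changing $CPT$-odd interaction.
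\end{abstract}

\maketitle

Equal survival probabilities for neutrinos and antineutrinos are among the most
direct predictions of $CPT$ invariance. Forward scattering in the earth
\cite{W} spoils the equality even when the underlying theory respects $CPT$.
Xing \cite{Xing} computed the resulting fake asymmetries $\Delta_e$,
$\Delta_\mu$ and $\Delta_\tau$ for three baselines, uniform matter and fixed
oscillation parameters. He found values of up to $11\%$ and left open whether
genuine $CPT$ violation can be separated from them. Later work gave
perturbative formulas \cite{JO,OZ}, located energies where the leading terms
vanish \cite{OZ,BS}, and explained why $\Delta_\mu$ is small \cite{DP}. The
interplay of genuine $CPT$ violation with $CP$ violation and with the density
profile is still under study \cite{Recent}. The subtraction method closest to
ours was proposed for $CP$ violation by Arafune, Koike and Sato \cite{AKS} and
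recently developed in model-independent form by Cheng {\it et al.}\
\cite{CKKM}. It compares two baselines at equal $L/E$ and removes the term
linear in the column density, so the relative densities along the two paths
must be known.

In this Brief Report we remove the fake asymmetry to any chosen order in $1/E$,
using one baseline and no information about the density. We bound the remainder
to all orders in the matter potential and in the mixing angles, and show that
the bound is optimal. The cancellation is of Richardson type \cite{Rich} and
extends the known suppression of matter effects at small $L/E$ \cite{Akh}. The
remainder is controlled by an exact correlation formula for the survival
probability.

Consider any finite number of neutrino flavors, with mixing matrix $V$ and
$M=V\,{\rm diag}(m_i^2)\,V^\dagger$. In a $CPT$-invariant theory the neutrino
and antineutrino Hamiltonians are
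\begin{equation}
H=\frac{M}{2E}+W(x)\,,\qquad \overline H=\frac{M^*}{2E}-W(x)\,,
\qquad 0\le x\le L\,.
\label{H}
\end{equation}
The potential $W(x)$ is real, integrable and diagonal in flavor, and is
otherwise arbitrary. In particular it need not be symmetric about the midpoint.
We study
\begin{equation}
\Delta_\alpha(E)=P(\nu_\alpha\to\nu_\alpha)
-P(\overline\nu_\alpha\to\overline\nu_\alpha)\,.
\end{equation}
Let $\Delta m^2$ be $m^2_{\max}-m^2_{\min}$, or any upper bound on it, and put
\begin{equation}
\phi=\frac{\Delta m^2L}{2E}\,,\qquad X=\frac{M-m^2_{\min}}{\Delta m^2}\,,
\qquad
a_\alpha=4\sum_{\beta\ne\alpha}|X_{\beta\alpha}|^2
=4\sum_{i<j}|V_{\alpha i}|^2|V_{\alpha j}|^2
\left(\frac{\Delta m^2_{ji}}{\Delta m^2}\right)^2 .
\end{equation}
The eigenvalues of $X$ lie in $[0,1]$ and $a_\alpha/4$ is the variance of $X$
in the state $\nu_\alpha$, so $a_\alpha\le1$. For two flavors
$a_\alpha=\sin^22\theta$, and the first oscillation maximum is at $\phi=\pi$.
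Matter will enter through the column phase
\begin{equation}
\Theta(s,t)=\int_{sL}^{tL}\Big[\max_\beta W_\beta(x)-\min_\beta W_\beta(x)\Big]dx\,,
\qquad \eta=\Theta(0,1)\,,
\end{equation}
where $0\le s<t\le1$. In ordinary matter the integrand is
$\sqrt2\,G_{\rm F}N_e$. This remains true with sterile neutrinos if
$N_n\le2N_e$. We write $\sin_*y=\sin[\min(y,\pi/2)]$.

Choose energies $E_1>\dots>E_n$, with phases $\phi_1<\dots<\phi_n$, and form
\begin{equation}
{\cal C}_\alpha=\sum_{j=1}^n w_j\,\Delta_\alpha(E_j)\,,\qquad
w_j=\frac{K}{\phi_j^3\prod_{i\ne j}(\phi_i^2-\phi_j^2)}\,,\qquad
K=\phi_1^3\prod_{i=2}^n(\phi_i^2-\phi_1^2)\,.
\label{C}
\end{equation}
Then $w_1=1$, and the $w_j$ depend only on the energy ratios. Apart from a
factor, $\sum_jw_j\phi_j^q$ is the divided difference of $y^{(q-3)/2}$ at the
points $y_j=\phi_j^2$. It therefore vanishes for $q=3,5,\dots,2n-1$.

Let $\zeta_n$ be the first positive zero of the spherical Bessel function
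$j_{n-2}$, so that $\zeta_n=\pi/2,\ \pi,\ 4.49,\ 5.76$ for $n=1,2,3,4$. We call
the energies {\it admissible} if
\begin{equation}
\phi_n\le\zeta_n\,,\qquad\hbox{or}\qquad
\phi_j=(2j-1)\phi_1\ \hbox{ with }\ \phi_1\le\pi/2\,.
\label{adm}
\end{equation}
Our result is the following.

\medskip\noindent
{\bf Theorem.} {\it For every theory of the form (\ref{H}) and all energies,}
\begin{equation}
|{\cal C}_\alpha|\;\le\;a_\alpha\,\sin_*\eta\;\frac{K}{(2n+1)!}
\;\le\;\frac{K}{(2n+1)!}\,.
\label{A}
\end{equation}
{\it For admissible energies, the function
$\lambda(u)=\sum_jw_j\phi_j^2\sin(u\phi_j)$ is nonnegative on $[0,1]$ and}
\begin{equation}
|{\cal C}_\alpha|\;\le\;a_\alpha\iint_{0<s<t<1}\lambda(t-s)\,
\sin_*\Theta(s,t)\,ds\,dt\,.
\label{B}
\end{equation}
{\it For every profile with $\eta\le\pi/2$ and all admissible energies, the
coefficient of $a_\alpha$ in (\ref{B}) is the smallest possible. The numerical
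constant in (\ref{A}) cannot be multiplied by a factor smaller than
$1-4^{-n}$.}

\medskip
For example, with $\phi=\Delta m^2L/2E$,
\begin{align}
\Big|\Delta_\alpha(E)-\frac1{27}\,\Delta_\alpha(E/3)\Big|
&\le\frac{\phi^5}{15}\,,\\
\Big|\Delta_\alpha(E)-\frac1{18}\,\Delta_\alpha(E/3)
+\frac1{250}\,\Delta_\alpha(E/5)\Big|&\le\frac{4\,\phi^7}{105}\,.
\label{ex}
\end{align}
Neither inequality contains a density, a mixing angle or a $CP$-violating
phase.

To prove the theorem, we first write $\Delta_\alpha$ as a correlation function.
In the variable $s=x/L$ the neutrino evolution matrix $S(t,s)$ is generated, up
to an overall phase, by $G=\phi X+LW$. It is an entire function of $\phi$.
The antineutrino generator is $\phi X^*-LW=-G(-\phi)^*$, so for real $\phi$ the
antineutrino evolution matrix is $S(-\phi)^*$. Hence, for any profile,
\begin{equation}
\Delta_\alpha=P(\phi)-P(-\phi)\,,
\label{cross}
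\end{equation}
where $P(\phi)$ is the $\nu_\alpha$ survival probability. This is the familiar
description of antineutrinos by negative energies.

Let $\Pi$ project on $\nu_\alpha$, and define
\begin{equation}
J=-i[X,\Pi]\,,\qquad {\cal U}(t,s)Y=S(t,s)\,Y\,S(t,s)^{-1}\,.
\end{equation}
The flavor current $J$ is Hermitian, with ${\rm tr}\,J^2=a_\alpha/2$ and
${\rm tr}(\Pi J)=0$. Since $W$ commutes with $\Pi$, we have
$-i[G,\Pi]=\phi J$. Consequently
\begin{equation}
\partial_s\,{\cal U}(1,s)\Pi=-\phi\,{\cal U}(1,s)J\,,\qquad
\partial_t\,{\rm tr}[\Pi\,{\cal U}(t,s)J]=-\phi\,{\rm tr}[J\,{\cal U}(t,s)J]\,.
\end{equation}
Integrating these two equations in $P={\rm tr}[\Pi\,{\cal U}(1,0)\Pi]$ gives an
exact formula of Kubo type \cite{Kubo},
\begin{equation}
1-P(\phi)=\phi^2\iint_{s<t}R_{st}(\phi)\,ds\,dt\,,\qquad
R_{st}(\phi)={\rm tr}[J\,{\cal U}(t,s)J]\,.
\end{equation}
With Eq.~(\ref{cross}) it yields
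\begin{equation}
\Delta_\alpha=\phi^2\iint_{s<t}D_{st}(\phi)\,ds\,dt\,,\qquad
D_{st}(\phi)=R_{st}(-\phi)-R_{st}(\phi)\,.
\label{rep}
\end{equation}

The function $D_{st}$ is odd, entire, and real on the real axis. We claim that
\begin{equation}
|D_{st}(\phi)|\le a_\alpha\,e^{(t-s)|{\rm Im}\,\phi|}\quad(\phi\ \hbox{complex})\,,
\qquad
|D_{st}(\phi)|\le a_\alpha\sin_*\Theta(s,t)\quad(\phi\ \hbox{real})\,.
\label{D}
\end{equation}
For the first inequality replace $X$ by $X-1/2$, which leaves $\cal U$
unchanged. The anti-Hermitian part of $G$ then has norm at most
$|{\rm Im}\,\phi|/2$. The norms of $S(t,s)$ and of its inverse are thus at most
$e^{(t-s)|{\rm Im}\,\phi|/2}$, and the Cauchy--Schwarz inequality gives
$|R_{st}|\le(a_\alpha/2)\,e^{(t-s)|{\rm Im}\,\phi|}$.

For the second inequality we may assume $J\ne0$. Regard the Hermitian matrices
as a Euclidean space with scalar product ${\rm tr}(YZ)$. For real $\phi$,
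$\cal U$ is a rotation of this space. So
$R_{st}=(a_\alpha/2)\cos\chi(\phi)$, where $\chi\in[0,\pi]$ is the angle between
$J$ and ${\cal U}J$. Denote the vacuum quantities by ${\cal U}_0$ and $\chi_0$.
As $t$ increases, ${\cal U}_0^{-1}{\cal U}J$ moves on a sphere with velocity
$-iL\,{\cal U}_0^{-1}[W,{\cal U}J]$. Because
$[W,Y]_{\beta\gamma}=(W_\beta-W_\gamma)Y_{\beta\gamma}$, its angular speed is at
most $L(\max W_\beta-\min W_\beta)$. The triangle inequality on the sphere gives
$|\chi-\chi_0|\le\Theta(s,t)$. Moreover $\chi_0$ is even in $\phi$, since
${\cal U}_0(-\phi)={\cal U}_0(\phi)^{-1}$. Therefore
$|\chi(\phi)-\chi(-\phi)|\le\min(2\Theta,\pi)$. Now
$|\cos\chi-\cos\chi'|\le2\sin(|\chi-\chi'|/2)$ completes the proof of
Eq.~(\ref{D}).

Next we need an inequality of Bernstein type. The method is classical
\cite{Boas}, and we derive the form required here. Let $\cal B$ be the class of
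entire functions that are real on the real axis and satisfy
$|f(z)|\le{\rm const}\cdot e^{|{\rm Im}\,z|}$. Let $\|f\|$ be the supremum of
$|f|$ on the real axis. For odd $f\in{\cal B}$ and $0<z_1<\dots<z_n$ put
\begin{equation}
\Lambda[f]=\sum_{j=1}^n\frac{f(z_j)}{z_j\prod_{i\ne j}(z_i^2-z_j^2)}\,.
\end{equation}
This is $(-1)^{n-1}$ times the divided difference of $f(z)/z$ in the variable
$y=z^2$. It is also $(-1)^{n-1}$ times the divided difference of $f$ at the $2n$
points $\pm z_j$. We shall show that
\begin{equation}
|\Lambda[f]|\le\|f\|\,\Lambda[\sin]\quad\hbox{if the $z_j$ satisfy (\ref{adm})}\,,
\qquad
|\Lambda[f]|\le\frac{\|f\|}{(2n-1)!}\quad\hbox{always}\,.
\label{L}
\end{equation}

Suppose first that $z_n\le\zeta_n$. Integrate $f(v)/[(v^2-z^2)\cos v]$ over the
square with corners $(\pm1\pm i)l\pi$. There $|\cos v|$ exceeds a fixed multiple
of $e^{|{\rm Im}\,v|}$, so the integral vanishes as the integer $l$ tends to
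infinity. With $t_m=(m+\frac12)\pi$, the residues give
\begin{equation}
\frac{f(z)}z=2\sum_{m=0}^\infty(-1)^mf(t_m)\,g_m(z^2)\,,\qquad
g_m(y)=\frac{\cos\sqrt y}{t_m^2-y}
=\frac1{t_m^2}\prod_{l\ne m}\Big(1-\frac y{t_l^2}\Big)\,.
\label{samp}
\end{equation}
Fix $m$ and write $h_k=(-d/dy)^kg_m$. We assert that $h_{n-1}\ge0$ on
$[0,\zeta_n^2]$. For $n=1$ this is evident from the product.

In general, $g_m$ has order $1/2$ and only positive zeros. By Laguerre's theorem
\cite{Boas}, every $h_k$ then has the form $c\prod_l(1-y/r_l)$ with $c>0$ and
$r_l>0$. Let $y_k$ now denote the first zero of $h_k$. For $k\ge1$, the relation
$h_k/h_{k-1}=\sum_l1/(r_l-y)$, summed over the zeros of $h_{k-1}$, shows that
$y_k\ge y_{k-1}$. Since $h_{k-1}'=-h_k<0$ for $y<y_k$, it follows that
$h_{k-1}(y_k)\le0$. Differentiating $(t_m^2-y)g_m=\cos\sqrt y$ a total of $k$
times gives
\begin{equation}
(t_m^2-y)\,h_k+k\,h_{k-1}=\Big(-\frac d{dy}\Big)^k\cos\sqrt y
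=\frac{j_{k-1}(\sqrt y)}{2^k\,(\sqrt y)^{k-1}}\,.
\end{equation}
The left side is nonpositive at $y_k$, while the right side is positive on
$[0,\zeta_{k+1}^2)$. Hence $y_k\ge\zeta_{k+1}^2$, which proves the assertion.

By the mean value theorem for divided differences, Eq.~(\ref{samp}) now gives
$\Lambda[f]=\sum_m(-1)^mf(t_m)\,\gamma_m$, with coefficients $\gamma_m\ge0$ that
do not depend on $f$. For the sine $(-1)^m\sin t_m=1$, so
$\sum_m\gamma_m=\Lambda[\sin]$. The first inequality in (\ref{L}) follows.

Suppose instead that $z_j=(2j-1)z_1$ with $z_1\le\pi/2$. For any $f\in{\cal B}$,
odd or not, set $\delta_zf(x)=f(x+z)-f(x-z)$. As a function of $z$ this is an
odd member of $\cal B$ bounded by $2\|f\|$. The case $n=1$ just proved gives
$\|\delta_{z_1}f\|\le2\|f\|\sin z_1$. Applying this $2n-1$ times and evaluating
at $x=0$, we find for odd $f$
\begin{equation}
\Big|\sum_{j=1}^n(-1)^{j-1}\binom{2n-1}{n-j}f(z_j)\Big|
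\le4^{n-1}\,\|f\|\,\sin^{2n-1}z_1\,.
\label{odd}
\end{equation}
For the sine the sum equals $4^{n-1}\sin^{2n-1}z_1$. The sum is a positive
multiple of $\Lambda[f]$, because both annihilate $z,z^3,\dots,z^{2n-3}$ and
have a positive first coefficient. This proves the first inequality in
(\ref{L}) in the remaining case. Letting $z_1\to0$ in the bound on
$\delta_{z_1}^{2n-1}f$ gives Bernstein's inequality $\|f^{(2n-1)}\|\le\|f\|$.
The mean value theorem at the points $\pm z_j$ then gives the second inequality
in (\ref{L}).

We can now prove the two bounds. Fix $s<t$, put $u=t-s$, and take
$f(z)=D_{st}(z/u)$ and $z_j=u\phi_j$. By Eq.~(\ref{D}), $f\in{\cal B}$ and
$\|f\|\le a_\alpha\sin_*\Theta(s,t)$. If the $\phi_j$ satisfy (\ref{adm}), so do
the $z_j$. From Eq.~(\ref{C}),
\begin{equation}
\sum_jw_j\phi_j^2D_{st}(\phi_j)=Ku^{2n-1}\Lambda[f]\,,\qquad
\lambda(u)=Ku^{2n-1}\Lambda[\sin]\,.
\end{equation}
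Insert this in Eq.~(\ref{rep}). The first inequality in (\ref{L}) gives
$\lambda\ge0$ and Eq.~(\ref{B}). The second gives Eq.~(\ref{A}), since
$\Theta\le\eta$ and $\iint(t-s)^{2n-1}ds\,dt=1/[2n(2n+1)]$.

It remains to prove optimality. Take two flavors, with $W_\alpha-W_\beta\ge0$
equal to the given profile, and let $\nu_\alpha$ approach the lighter mass
eigenstate. The direction of $J$ does not depend on the mixing angle. In the
limit $G$ is diagonal and rotates $J$ through the angle $\phi(t-s)-\Theta(s,t)$.
Therefore
\begin{equation}
\frac{\Delta_\alpha}{a_\alpha}\;\longrightarrow\;
-\phi^2\iint_{s<t}\sin[\phi(t-s)]\,\sin\Theta(s,t)\,ds\,dt\,.
\label{Born}
\end{equation}
For $\eta\le\pi/2$ this saturates Eq.~(\ref{B}). The same limit is reached in
the three-flavor scheme with $\alpha=e$, $\Delta m^2_{21}=0$ and
$\theta_{13}\to0$.

To test Eq.~(\ref{A}), concentrate a column phase $\min(\eta,\pi/2)$ in a thin
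layer at the midpoint. Place any excess in a thin layer at one end, where it has
no effect on Eq.~(\ref{Born}). At high energies
$\lambda(u)=Ku^{2n-1}[1+O(\phi_n^2)]/(2n-1)!$. The ratio of $|{\cal C}_\alpha|$
to the first bound in (\ref{A}) thus approaches
\begin{equation}
\frac{\int_0^1\min(u,1-u)\,u^{2n-1}du}{\int_0^1(1-u)\,u^{2n-1}du}=1-4^{-n}\,.
\end{equation}
This completes the proof.

In the standard three-flavor case there is a second bound for $\alpha=\mu,\tau$,
which involves only the small quantity $a_e$. Take $W={\rm diag}(W_e,0,0)$ with
$W_e\ge0$, and define $\tilde\eta=\int s(1-s)W_e\,dx$. This is at most $\eta/4$,
and equals $\eta/6$ in uniform matter. For real $\phi$, the $\nu_e$ component of
any unit state changes in modulus at a rate of at most $|\phi|\sqrt{a_e}/2$.
Hence
\begin{equation}
\left|\frac{\delta P}{\delta W_e(x)}\right|
\le2\,|S_{\alpha e}(1,s)|\,|S_{e\alpha}(s,0)|
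\le\frac{a_e}2\,\phi^2s(1-s)\,.
\end{equation}
Switching on the potential gradually, and recalling that $P$ is even in $\phi$
in vacuum, we get $|\Delta_\alpha|\le a_e\tilde\eta\,\phi^2$ for all real
$\phi$. By Eqs.~(\ref{rep}) and (\ref{D}), $\Delta_\alpha/\phi^2$ is an odd
member of $\cal B$. So Eq.~(\ref{L}) gives
\begin{equation}
|{\cal C}_\mu|,\ |{\cal C}_\tau|\;\le\;a_e\,\tilde\eta\,\frac K{(2n-1)!}\,.
\label{mu}
\end{equation}
The right side is independent of $\theta_{23}$ and of the Dirac phase $\delta$.

As an illustration we take the inputs of Ref.~\cite{Xing}:
$\Delta m^2_{31}=3\cdot10^{-3}$ eV$^2$, $\Delta m^2_{21}=5\cdot10^{-5}$ eV$^2$,
$\theta_{12}=35^\circ$, $\theta_{13}=6^\circ$ and
$2EW_e=2.2\cdot10^{-4}\,{\rm eV}^2\,E/{\rm GeV}$. They give $a_e=0.043$, and
$\eta=0.41$, $1.17$ and $1.78$ for $L=730$, $2100$ and $3200$ km. For $L=730$ km
and the first $n$ of the energies $15$, $5$ and $3$ GeV, one has $\phi_1=0.370$.
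The bounds on $|{\cal C}_\alpha|$, rounded upward, are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
Assumptions & $n=1$ & $n=2$ & $n=3$\\
\hline
any mixing, any density &
$8.5\cdot10^{-3}$ & $4.7\cdot10^{-4}$ & $3.7\cdot10^{-5}$\\
any mixing, any profile with the given $\eta$ &
$3.4\cdot10^{-3}$ & $1.9\cdot10^{-4}$ & $1.5\cdot10^{-5}$\\
$\alpha=\mu,\tau$, uniform matter, any $\theta_{23}$ and $\delta$ &
$1.5\cdot10^{-4}$ & $2.7\cdot10^{-5}$ & $4.5\cdot10^{-6}$\\
$\alpha=e$, any profile with the given $\eta$ &
$1.5\cdot10^{-4}$ & $7.9\cdot10^{-6}$ & $6.2\cdot10^{-7}$\\
\hline
\end{tabular}
\end{center}
The first row also applies to the two longer baselines if the energies are
scaled with $L$. We add three remarks.

(a) For uniform matter the right side of Eq.~(\ref{Born}) is $-B(\phi)$, where
\begin{equation}
B(\phi)=\phi^2\left[\frac{\sin^2[(\phi-\eta)/2]}{(\phi-\eta)^2}
-\frac{\sin^2[(\phi+\eta)/2]}{(\phi+\eta)^2}\right].
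\end{equation}
The expression $-4\sin^2\theta_{13}\,B$ is the leading-order approximation to
$\Delta_e$ in Eq.~(20) of Ref.~\cite{OZ}. For $\eta\le\pi/2$ and admissible
energies, the theorem turns this approximation into an exact ceiling,
$|{\cal C}_\alpha|\le a_\alpha\sum_jw_jB(\phi_j)$. In particular
$|\Delta_\alpha|\le a_\alpha B(\phi)$ for $\phi\le\pi/2$. Large mixing angles,
further flavors and $CP$-violating phases cannot raise the fake asymmetry above
this value.

(b) The cancellation requires neither very high energies nor large weights. For
$E_j=E_1/(2j-1)$,
\begin{equation}
w_j=\frac{(-1)^{j-1}}{(2j-1)^2}\,\binom{2n-1}{n-j}\bigg/\binom{2n-1}{n-1}\,,
\end{equation}
so $\sum_j|w_j|<\pi^2/8$ for every $n$. Equations (\ref{B}) and (\ref{odd}),
together with $\binom{2n-1}{n-1}\ge4^{n-1}/\sqrt n$, give
\begin{equation}
|{\cal C}_\alpha|\le\frac{\sqrt n}2\,a_\alpha\sin_*\eta\;\phi_1^2\,
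\sin^{2n-1}\phi_1\qquad(\phi_1\le\pi/2)\,.
\end{equation}
The fake contribution thus falls exponentially with $n$ whenever $E_1$ is more
than twice the energy at which $\phi=\pi$. Since the weights depend only on
energy ratios, Eq.~(\ref{A}) also survives a common smearing in $\ln E$, with
$K$ replaced by its average.

(c) Genuine $CPT$ violation is not cancelled. Define
\begin{equation}
F_\beta=\left|\int_0^1ds\,\exp\Big[i\int_0^{sL}(W_\beta-W_\alpha)\,dx\Big]\right|^2 ,
\end{equation}
which equals one for $(\alpha,\beta)=(\mu,\tau)$ in ordinary matter. In the
following expansions the energy ratios and $n\ge2$ are fixed.

Suppose first that antineutrinos have their own mass matrix $\overline X$.
Second-order perturbation theory gives
$1-P=\phi^2\sum_{\beta\ne\alpha}|X_{\beta\alpha}|^2F_\beta+O(\phi^3)$, and the
weights remove the $\phi^3$ term. Hence
\begin{equation}
{\cal C}_\alpha=\Big(\sum_jw_j\phi_j^2\Big)\sum_{\beta\ne\alpha}
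\big(|\overline X_{\beta\alpha}|^2-|X_{\beta\alpha}|^2\big)F_\beta+O(\phi_1^4)\,.
\label{mass}
\end{equation}
The prefactor is positive. For the energies in (b) it is $n\phi_1^2/(2n-1)$, so
more than half of the single-energy signal is kept.

Suppose instead that there is a constant $CPT$-odd interaction \cite{CG}, which
adds a Hermitian matrix $b$ to $H$ and $-b^*$ to $\overline H$. Equation
(\ref{cross}) still holds, so $\Delta_\alpha$ is still odd in $\phi$. However,
$X$ and $b$ now interfere and produce a linear term $d\,\phi$. The weights
remove the powers $3,\dots,2n-1$ and leave
\begin{equation}
{\cal C}_\alpha=\frac{K}{\prod_j\phi_j^2}\,d+O(\phi_1^{2n+1})\,,\qquad
d=-4L\sum_{\beta\ne\alpha}{\rm Re}\,(X_{\beta\alpha}b^*_{\beta\alpha})\,F_\beta
+O(b^2)\,.
\label{b}
\end{equation}
For the energies of Eq.~(\ref{ex}) the prefactor is $64\phi_1/75$.

The flavor-changing interaction, the mass difference and matter therefore enter
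${\cal C}_\alpha$ at the three different orders $\phi_1$, $\phi_1^2$ and
$\phi_1^{2n+1}$. Consider $\nu_\mu$ disappearance with $|X_{\mu\tau}|\simeq1/2$
and the second row of the table. A single energy leaves room for matter to
imitate a $5\%$ difference between the neutrino and antineutrino mass
splittings. With three energies the leading terms of Eqs.~(\ref{mass}) and
(\ref{b}) exceed the bound for a relative difference of about $4\cdot10^{-4}$,
or for a $b_{\mu\tau}$ of about $7\cdot10^{-27}$ GeV in phase with
$X_{\mu\tau}$. These figures are the limits set by the unknown matter effect.
They are not experimental sensitivities, which also depend on statistics, fluxes
and cross sections.

We close with the scope of the result. A violation of Eq.~(\ref{A}) cannot be
caused by any flavor-diagonal potential, whatever its size and shape. For the
two kinds of genuine violation in (c), this answers the question raised in
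Ref.~\cite{Xing} at the level of oscillation probabilities. A flavor-diagonal
$b$ has the same form as $W$, and is removed along with the matter effect. A
flavor-changing nonstandard interaction with matter acts like the off-diagonal
part of $b$, and must be constrained separately. Heavier sterile states are
covered by the theorem, but they increase $\Delta m^2$ and move the useful range
to higher energies.

\end{document}
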